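\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\title{A uniform splitting of four families of genus 2 singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Sakall{\i} and Van Horn-Morris split the genus 2 fibrations on the resolutions of four families of hypersurface singularities into Lefschetz fibrations, and found their monodromy factorizations one case at a time. We give a short proof of their theorem that treats the four families together. A single formula gives the deformation, a blow-up reduces its flatness to the case of rational double points, and a congruence lists the vanishing cycles.
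\end{abstract}
\maketitle

\section{Introduction}

Each of Kodaira's singular elliptic fibers \cite{Ko} can be traded for a word in positive Dehn twists \cite{HKK}. In genus 2 the singular fibers were classified by Namikawa and Ueno \cite{NU}. Horikawa \cite{Ho} and Arakawa and Ashikaga \cite{AA} studied them through the branch curve of the hyperelliptic quotient, and Matsumoto \cite{Ma} and Ishizaka \cite{Is} computed the vanishing cycles of particular splittings.

Sakall{\i} and Van Horn-Morris \cite{SV} found the words for the minimal resolutions of the surfaces
\[ y^2=x^\eps(x^m+t^k),\qquad \eps\in\{0,1\},\quad n:=m+\eps\in\{5,6\}, \]
fibered by $t$. Their proof runs through 27 cases. They compute each resolution graph, follow the branch points of a deformation with the help of a computer, and align the resulting words by five lemmas on Hurwitz moves. Flatness comes from Laufer's criterion \cite{La}, checked by comparing Betti numbers and signatures through Gompf's $d_3$ invariant. Other families are treated in \cite{SV2} and by Kim \cite{Ki}.

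Here we reprove the splitting theorem of \cite{SV} without these computations. Put $c=4-\eps$, $w=7-n$ and $N=wm$, and attach two words to each family:
\[
\begin{array}{c|c|c|c|l|l}
 & y^2= & c & N & \phi & \psi\\ \hline
\text{i)} & x^5+t^k & 4 & 10 & \phi_1=\tau_1\tau_2\tau_3\tau_4 & \phi_{\tilde4}=\tau_5\tau_{5'}\tau_4\tau_3\tau_2\tau_1\\
\text{ii)} & x^6+t^k & 4 & 6 & \phi_3=\tau_1\tau_2\tau_3\tau_4\tau_5 & \phi_A=\tau_1\tau_4\tau_3\tau_{a_1}\tau_2\tau_5\tau_1\tau_4\tau_{b_1}\tau_{b_1'}\\
\text{iii)} & x(x^4+t^k) & 3 & 8 & \phi_2=\tau_1\tau_1\tau_2\tau_3\tau_4 & \phi_{\tilde2}=\tau_5\tau_{5'}\tau_4\tau_3\tau_2\\
\text{iv)} & x(x^5+t^k) & 3 & 5 & \phi_4=\tau_1\tau_1\tau_2\tau_3\tau_4\tau_5 & \phi_B=\tau_4\tau_{a_2}\tau_3\tau_5\tau_2\tau_4\tau_{b_2}\tau_{b_2'}
\end{array}
\]
The fiber has one boundary component if $n=5$ and two if $n=6$, and $\tau_\partial$ denotes the boundary (multi)twist. The other curves are defined in Section~\ref{sec:covers}.

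\begin{theorem}\label{thm:main}
Let $k\ge1$, with $k\not\equiv7\pmod{10}$ in family i) and $k\not\equiv3\pmod 6$ in family ii). Write
\[ k=a+bc+jN,\qquad a,b,j\ge0,\quad a<c,\quad a+bc<N. \]
Then the fibration on the minimal resolution of $y^2=x^\eps(x^m+t^k)$ splits into a Lefschetz fibration with word $\phi^a\psi^b\tau_\partial^{\,j}$. The blocks $\phi$ and $\psi$ may be taken in any order.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.2]{SV}}]\label{cor:list}
Let $I=\tau_1\tau_2\tau_3\tau_4\tau_5\tau_{5'}\tau_4\tau_3\tau_2\tau_1$. The fibrations split into the following words.
\[
\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\ \hline
\text{i)}&\phi_1&\phi_1^2&\phi_1^3&\phi_{\tilde4}&I&\phi_1I& &\phi_{\tilde4}^2&\phi_{\tilde4}I&\tau_\partial\\
\text{ii)}&\phi_3&\phi_3^2& &\phi_A&\phi_3\phi_A&\tau_\partial\\
\text{iii)}&\phi_2&\phi_2^2&\phi_{\tilde2}&I&\phi_2I&\phi_{\tilde2}^2&\phi_{\tilde2}I&\tau_\partial\\
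\text{iv)}&\phi_4&\phi_4^2&\phi_B&\phi_4\phi_B&\tau_\partial&\phi_4\tau_\partial&\phi_4^2\tau_\partial&\phi_B\tau_\partial&\phi_4\phi_B\tau_\partial&\tau_\partial^2
\end{array}
\]
\end{corollary}

\begin{remark}
The two gaps are the cases omitted in \cite{SV}. In family iv) the statement in \cite{SV} allows $k\le10$, but its list of words and its proof stop at $k=5$. The list has to be extended for $k\ge6$: the thirtieth power of the monodromy is then $\tau_\partial^{6k}$, whereas the listed words of families ii) and iv) have thirtieth power $\tau_\partial^{\,i}$ with $i\le30$. We do not redraw the resolution graphs of \cite[Theorem 1.1]{SV}, which our proof does not need.
\end{remark}

\noindent\textbf{Relation to earlier methods.}
Separating the roots of $t^k$, and deforming the case $k=c$ to a trinomial, are ideas from \cite{SV}; for $k=1$ see also \cite{Is}. Perturbing a branch curve while preserving its multiple points, and then blowing these up, is the method of \cite{Ho,AA}. Locating the roots of a trinomial in sectors is classical; see \cite{TW} for the geometry of the roots and \cite{EL} for their braid monodromy. The effect of blowing up a section on the boundary twist is also well known. Our contribution is the single deformation \eqref{eq:G} and the uniform computation of its resolution and its word.

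\section{Outline and proofs}

Section~\ref{sec:back} fixes the conventions. Section~\ref{sec:res} defines the deformation and resolves it simultaneously. Section~\ref{sec:base} obtains $\phi$ and $\psi$ from one trinomial, and Section~\ref{sec:split} shows that the word of the deformation is a product of these.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\le k<N$, combine Propositions~\ref{prop:flat} and~\ref{prop:word}. For $k=0$ the fibration is a product and its word is empty. Lemma~\ref{lem:period} passes from $k$ to $k+N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Only the entries containing $I$ need comment. In family i), $\phi\psi$ is the word $I$. In family iii), $\phi\psi=\tau_1J$, where $J\tau_1$ is the word $I$. The product $\tau_1J$ is the monodromy for $k=4$, a lift of the central full twist on five strands. So $\tau_1$ commutes with $J$, and Hurwitz moves carry $\tau_1J$ to $J\tau_1$. The remaining entries are $\phi(\phi\psi)$ and $\psi(\phi\psi)$.
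\end{proof}

\section{Background}\label{sec:back}

\subsection{Lefschetz fibrations}
The word of a Lefschetz fibration lists the twists about its vanishing cycles along disjoint paths from a base point. The paths are ordered so that their loops multiply to a counterclockwise loop around all critical values. Products are read from left to right, and words are taken up to Hurwitz equivalence. As in \cite{SV}, one fiber may contain several nodes; their vanishing cycles are disjoint and are listed consecutively.

We say that the minimal resolution of $y^2=F(x,t)$ \emph{splits} into a given word if there is a polynomial $F_\lambda(x,t)$ in $x,t,\lambda$, monic of degree $n$ in $x$ and with $F_0=F$, such that for $\lambda$ in a small disk:
\begin{enumerate}
\item the minimal resolutions $X_\lambda$ of $V_\lambda=\{y^2=F_\lambda\}$ form a smooth (hence flat) family, mapping properly to the family $V_\lambda$;
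\item for $\lambda\ne0$, the map $t\colon X_\lambda\to\CC$ is a Lefschetz fibration with that word, and its critical values tend to $0$ with $\lambda$.
\end{enumerate}
We read the word for $\lambda>0$ on the fiber $t=1$, which is identified by continuity with the curve $y^2=x^\eps(x^m+1)$.

\subsection{Braids and branched covers}\label{sec:covers}
The branch points of this reference curve are the vertices
\[ P_e=\exp\bigl(-(2e-1)\pi i/m\bigr),\qquad \eps<e\le n, \]
of a regular polygon, numbered clockwise, together with $P_1=0$ if $\eps=1$. Let $\sigma_e$ be the counterclockwise half twist along the segment $P_eP_{e+1}$ for $e<n$, and let $\sigma_n$ be the one along $P_nP_{\eps+1}$. The sides of the polygon are thus numbered $\eps+1,\dots,n$, and we read these numbers modulo $m$. The midpoint of side $e$ has argument $-2\pi e/m$.

Let $\gamma$ be the boundary of a thin neighborhood of the polygonal arc
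\[ P_1P_2P_3P_4\ \text{ in i) and iii)},\qquad P_2P_3P_5P_6\ \text{ in ii)},\qquad P_1P_3P_5P_6\ \text{ in iv)}. \]
Its two lifts are the curves $5,5'$, the curves $b_1,b_1'$, and the curves $b_2,b_2'$, respectively. For $e<n$, the twist $\tau_e$ is the lift of $\sigma_e$. The lift of $\sigma_6$ is $\tau_{a_1}$ in ii) and $\tau_{a_2}$ in iv). (In \cite{SV} the curves $a_i,b_i,b_i'$ are given by drawings, as vanishing cycles for the branch curves $x^\eps(x^m-sx^c+t^c)=0$. Lemma~\ref{lem:model} obtains ours from the same branch curves.)

We use the following standard facts about braids. The counterclockwise rotation of the polygon through $2\pi/m$ is the braid
\begin{equation}\label{eq:delta}
\delta=\sigma_1^{1+\eps}\sigma_2\cdots\sigma_{n-1},\qquad\text{and}\qquad \delta\sigma_e\delta^{-1}=\sigma_{e+1}\ \text{ for each side } e.
\end{equation}
For $e\le n-2$, the braid $\sigma_{e+1}^{-1}\sigma_e\sigma_{e+1}$ is the half twist along the segment $P_eP_{e+2}$. If $\theta_1,\theta_2,\theta_3$ are the half twists along the successive pieces of an embedded arc through four marked points, then
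\begin{equation}\label{eq:chain}
(\theta_1^{1+\eps}\theta_2\theta_3)^c\ \text{ is the full twist around that arc.}
\end{equation}
Finally, a full twist determines its circle up to isotopy \cite[Chapter 3]{FM}.

A simple tangency of the branch curve with a fiber has local model $y^2=x^2-z$. It gives one Lefschetz critical point, whose vanishing cycle lies over the arc along which the two branch points collide. We need one more local model. A point of the branch curve is \emph{ordinary} if its branches are smooth, pairwise transverse, and transverse to the fiber.

\begin{lemma}\label{lem:ordinary}
Over an ordinary point with $2h$ branches, the fibration on the minimal resolution has exactly two critical points, both of Lefschetz type. Their vanishing cycles are the two lifts of the circle enclosing the $2h$ colliding points. The local braid is the full twist about this circle.
\end{lemma}

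\begin{proof}
Locally $y^2=\prod_{i=1}^{2h}(x-zu_i(z))$, where $z$ is the base coordinate and the $u_i(0)$ are distinct. This gives the braid. Blow up $x=z=0$. In the chart $x=zu$, $y=z^hY$, we get $Y^2=\prod(u-u_i(z))$, on which $z$ is a submersion. In the chart $z=xv$, $y=x^hY$, we get $Y^2=\prod(1-vu_i(xv))$. Near $v=0$ this has two sheets with coordinates $(x,v)$. On each sheet $z=xv$ has one node, with vanishing cycle $|x|=\mathrm{const}$. The exceptional curve is irreducible of square $-2$, so the resolution is minimal.
\end{proof}

\subsection{Algebraic preliminaries}
Recall that
\[ A_l\colon y^2=z^2+x^{l+1},\qquad D_l\colon y^2=xz^2+x^{l-1},\qquad E_8\colon y^2=z^3+x^5 \]
are rational double points. On the minimal resolution of a rational double point, a generator of the dualizing sheaf pulls back to a nowhere vanishing 2-form. We quote one deformation theorem.

\begin{theorem}[Brieskorn \cite{Br}, Tyurina \cite{Ty}; see {\cite[Theorem 4.28]{KM}}]\label{thm:BT}
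Let $\mathcal W\to(\CC,0)$ be a flat deformation of a rational double point. The nearby fibers have only rational double points. After a finite base change there is a proper map $\mathcal X\to\mathcal W$, with $\mathcal X$ smooth over the base, that is the minimal resolution on every fiber.
\end{theorem}

\section{Resolutions}\label{sec:res}

\subsection{The deformation for $1\le k<N$}
Here $k=a+bc$. For $s>0$, put
\begin{equation}\label{eq:G}
G=x^m-s\,(x^c+xq^{c-1})+pq^c,\qquad p=\prod_{i=1}^a(t-i),\quad q=\prod_{i=1}^b(t+i).
\end{equation}
Let $p_\lambda,q_\lambda$ be the monic polynomials whose roots are $\lambda^m$ times those of $p,q$. Then
\[ G_\lambda:=\lambda^{mk}G(\lambda^{-k}x,\lambda^{-m}t)=x^m-s_1x^c-s_2xq_\lambda^{c-1}+p_\lambda q_\lambda^c, \]
where $s_1=s\lambda^{k(m-c)}$ and $s_2=s\lambda^{m(a+b)-k}$. Both exponents are positive because $c<m$, so $G_0=x^m+t^k$.

Let $V_\lambda=\{y^2=x^\eps G_\lambda\}$. The fiber $t=1$ is smooth for small $\lambda$, and for $\lambda\ne0$ the fibered surface $V_\lambda$ is a rescaled copy of $V_1$. Hence each $V_\lambda$ has finitely many singular points and critical values, and these tend to the origin with $\lambda$.

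\begin{proposition}\label{prop:flat}
Exclude $k=7$ in i) and $k=3$ in ii). After a finite base change, the minimal resolutions of the $V_\lambda$ form a smooth family near $\lambda=0$, mapping properly to the family $V_\lambda$.
\end{proposition}

\begin{proof}
The point is that $x^\eps G_\lambda$ lies in the fourth power of the ideal $(x,q_\lambda)$. Blow up this ideal in the $(x,t)$-plane, and let $W_\lambda$ be the double cover given by the following two charts, where $\nu=n-4$:
\begin{align*}
x&=q_\lambda u,& y&=q_\lambda^2Y,& Y^2&=u^\eps\,(q_\lambda^\nu u^m-s_1u^c-s_2u+p_\lambda);\\
q_\lambda&=xv,& y&=x^2Y,& Y^2&=x^\nu-s_1-s_2v^{c-1}+p_\lambda v^c.
\end{align*}
Both charts are complete intersections of dimension two for every $\lambda$, so the family $W_\lambda$ is flat. It maps properly to the family $V_\lambda$, and isomorphically away from $x=q_\lambda=0$.

We claim that $W_0$ has only rational double points. If $b=0$, then $W_0=V_0$, and $a\le2$ except for $x^5+t^3$. If $b\ge1$, the range of $k$ gives $b\nu\le2$ and $a+b\nu\le3$. In that case we need only examine the line $t=0$ in the first chart and the origin of the second. In the second chart we eliminate $x$ if $\nu=1$, and $t$ if $\nu=2$. Completing squares gives the following list.
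\[
\begin{array}{l|l|l}
b=0,\ a=1 & y^2=x^\eps(x^m+t) & \text{smooth or } A_1\\
b=0,\ a=2 & y^2=x^\eps(x^m+t^2) & A_{m-1}\text{ or }D_{m+2}\\
b=0,\ a=3 & y^2=x^5+t^3 & E_8\\ \hline
\text{first chart, } a=0 & Y^2=u^\eps(1+t^{b\nu}u^m) & \text{smooth}\\
\text{first chart, } a=1 & Y^2=tu^\eps(1+t^{b\nu-1}u^m) & \text{at worst } A_1\text{ points}\\
\text{first chart, } a=2 & Y^2=tu^\eps(t+u^m) & A_{2m-1}\text{ or }D_{2m+2}\\ \hline
\text{second chart, } (b,\nu)=(1,1) & t=v(Y^2-t^av^c) & \text{smooth}\\
\text{second chart, } (b,\nu)=(2,1) & t^2=v(Y^2-t^av^c) & D_{c+2}\text{ or }D_{2c+3}\\
\text{second chart, } (b,\nu)=(1,2) & Y^2=x^2+x^av^{a+c} & A_{c-1}\text{ or }A_{2c+1}
\end{array}
\]
The alternatives correspond to $\eps=0,1$ in the first two groups and to $a=0,1$ in the last. This proves the claim.

By properness, the singular points of $W_\lambda$ accumulate only at those of $W_0$ as $\lambda\to0$. Apply Theorem~\ref{thm:BT} at each of the latter, with a common base change. The local resolutions are isomorphisms over the smooth points of the fibers, so they glue to a smooth family of resolutions $X_\lambda\to W_\lambda\to V_\lambda$.

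To see that these are minimal, let $\Omega=dx\wedge dt/y$. The form $q_\lambda\Omega=du\wedge dt/Y$ generates the dualizing sheaf on the first chart, and $x\Omega=dx\wedge dt/(xY)$ generates it on the second. So $q_\lambda\Omega$ and $x\Omega$ are holomorphic 2-forms on $X_\lambda$ with no common zero. The canonical class therefore has nonnegative degree on every compact curve, and there are no $(-1)$-curves.
\end{proof}

\subsection{Boundary twists}

\begin{lemma}\label{lem:period}
If the fibration with exponent $k\ge0$ splits into some word, then the fibration with exponent $k+N$ splits into that word followed by $\tau_\partial$.
\end{lemma}

\begin{proof}
Let $F_\lambda$ and $X_\lambda$ give the splitting. For a generic constant $C$, the discriminant of $F_\lambda$ is nonzero at $t=C\lambda$ for all small $\lambda\neq0$. Put
\[ t'=t-C\lambda,\qquad x'=t'^{\,w}x,\qquad y'=t'^{\,wn/2}y. \]
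These functions map $X_\lambda$ to the surface $V'_\lambda\colon y'^2=t'^{\,wn}F_\lambda(x'/t'^{\,w},t)$, and $V_0'$ is the surface with exponent $k+N$.

Each end of the fibers of $X_\lambda$ has a coordinate $\zeta$ with $x=\zeta^{-w}$ and $y=\zeta^{-wn/2}\cdot(\text{unit})$. Compactify the fibers by adding the sections $\zeta=0$. Blow up the point $t'=0$ of each section, and delete the proper transforms of the sections. The resulting surfaces $X'_\lambda$ form a smooth family. Each consists of $X_\lambda$ and, for each end, a chart $(\zeta,\eta)$ in which
\[ t'=\zeta\eta,\qquad x'=\eta^w,\qquad y'=\eta^{wn/2}\cdot(\text{unit}). \]
Thus $x'$ and $y'$ are holomorphic on $X'_\lambda$, and $x'$ has poles along the deleted sections. So the map $X'_\lambda\to V'_\lambda$ is proper, and it is a resolution because it agrees with $X_\lambda\to V_\lambda$ where $t'\ne0$.

A compact irreducible curve of $X_\lambda'$ not contained in $X_\lambda$ is the proper transform of a fiber component that met a section. Either this component was a whole fiber, of arithmetic genus 2, or it had negative square, which has now dropped to at most $-2$. So the resolution is minimal. For $\lambda\neq0$ the only new critical points are the nodes $\zeta=\eta=0$, one for each end. Their vanishing cycles $|\zeta|=\mathrm{const}$ are parallel to the boundary components.
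\end{proof}

\section{Base cases: trinomials}\label{sec:base}

\begin{lemma}\label{lem:model}
Let $d\in\{1,c\}$ and $M_d=x^m-x^d+z^d$. The curve $x^\eps M_d=0$ has an ordinary point with $d+\eps$ branches at the origin. Elsewhere it is transverse to the fibers of $z$ except at simple tangencies. With base point $z=R\gg0$, the fibration on the minimal resolution of $y^2=x^\eps M_d$ has word $\phi$ if $d=1$, and $\psi$ if $d=c$.
\end{lemma}

\begin{proof}
The tangent cone at the origin is $x^\eps(z^d-x^d)$, so this point is ordinary. Put $r=m-d$, $x_0=(d/m)^{1/r}$ and $z_0=x_0(r/m)^{1/d}$. The other solutions of $M_d=\partial_xM_d=0$ are
\begin{equation}\label{eq:tang}
x=\omega x_0,\quad z=\exp(-i\alpha)z_0,\qquad\text{where}\quad \omega^r=1,\quad \omega^d=\exp(-id\alpha).
\end{equation}
They are simple tangencies, since $\partial_x^2M_d$ and $\partial_zM_d$ are nonzero there. Note that $\alpha=2\pi l/(dr)$ for an integer $l$. For large $|z|$ the roots of $M_d$ approximate the regular polygon $x^m=-z^d$, which at $z=R$ is a positive multiple of the reference polygon.

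\smallskip\noindent\emph{The collisions.}
For real $u>0$, the polynomial $x^m-x^d+u$ has no root on the boundary of the sector $S=\{|\arg x|<\pi/m\}$. Indeed, it is nonzero at $0$, and on the two boundary rays $x^m$ is real while $x^d$ is not. So the number of roots in $S$ does not depend on $u$. It is at most two for large $u$, and $x_0$ is a double root for $u=z_0^d$. Hence $S$ always contains exactly two roots. As $u$ decreases to $z_0^d$ they collide, and since $S$ is convex and omits $0$, the segment joining them meets no other branch point. For large $u$ this segment is the side of the polygon facing the direction $1$.

Replacing $x$ by $\omega x$ shows that, along the ray $\arg z=-\alpha$, the tangency \eqref{eq:tang} collapses the side facing the direction $\omega$. Join $R$ to this ray by going clockwise through the angle $\alpha$ near $|z|=R$. On the way back to $R$ the polygon turns counterclockwise through $d\alpha/m$. So the vanishing arc is the side $e$ given by
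\[ \exp(-2\pi ie/m)=\omega\exp(id\alpha/m). \]
Taking $d$-th powers and using \eqref{eq:tang} gives
\begin{equation}\label{eq:cong}
de\equiv l\pmod m.
\end{equation}
Conversely, each solution of \eqref{eq:cong} defines an $\omega$ with $\omega^m=\omega^d=\exp(-id\alpha)$, and hence a tangency.

Let $l$ run over $dr$ consecutive integers. The paths can be drawn disjointly, and they are ordered by increasing $l$. Start at $l=1+\eps$ if $d=1$, and at $l=4c$ if $d=c$. Solving \eqref{eq:cong} gives the sides
\[
\begin{array}{c|c|c|c|c}
d=1 & \text{i), } d=4 & \text{ii), } d=4 & \text{iii), } d=3 & \text{iv), } d=3\\ \hline
1+\eps,\dots,n-1 & 4,3,2,1 & (1,4),(3,6),(2,5),(1,4) & 4,3,2 & 4,6,3,5,2,4
\end{array}
\]
where a pair denotes two tangencies in one fiber. These are the letters of $\phi$ and $\psi$, apart from the pair of twists that we expect from the origin.

\smallskip\noindent\emph{The origin.}
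Its path can be placed first or last without disturbing the others. Its braid is a full twist, and this twist is determined by the fact that all the local braids multiply to $\delta^d$.

If $d=1$ and $\eps=0$, the origin is not critical. If $d=1$ and $\eps=1$, place it first. By \eqref{eq:delta} its twist is $\sigma_1^2$, so it contributes $\tau_1\tau_1$ by Lemma~\ref{lem:ordinary}.

If $d=c$, factor $\delta$ as follows:
\[
\begin{array}{lll}
\text{i), iii)} & \delta=\beta\sigma_4, & \beta=\sigma_1^{1+\eps}\sigma_2\sigma_3,\\
\text{ii)} & \delta=\sigma_1\sigma_4\beta, & \beta=\sigma_2(\sigma_4^{-1}\sigma_3\sigma_4)\sigma_5,\\
\text{iv)} & \delta=\sigma_2\sigma_4\beta, & \beta=(\sigma_2^{-1}\sigma_1\sigma_2)^2(\sigma_4^{-1}\sigma_3\sigma_4)\sigma_5.
\end{array}
\]
In each case $\beta^c$ is the full twist about $\gamma$, by \eqref{eq:chain}. Using $\delta\sigma_e\delta^{-1}=\sigma_{e+1}$, we get respectively
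\[ \delta^c=\beta^c\sigma_4\sigma_3\cdots\sigma_{1+\eps},\qquad
\delta^4=\sigma_1\sigma_4\,\sigma_3\sigma_6\,\sigma_2\sigma_5\,\sigma_1\sigma_4\,\beta^4,\qquad
\delta^3=\sigma_4\sigma_6\,\sigma_3\sigma_5\,\sigma_2\sigma_4\,\beta^3. \]
Place the origin first if $n=5$ and last if $n=6$. Comparison with the list of sides shows that its twist is $\beta^c$. By Lemma~\ref{lem:ordinary} it contributes the two lifts of $\gamma$, and the word is $\psi$.
\end{proof}

\section{Splittings}\label{sec:split}

It remains to find the word of $V_\lambda$ for $\lambda\ne0$. By rescaling we may work with $V_1$ and a large positive base point.

\begin{proposition}\label{prop:word}
Let $G$ be as in \eqref{eq:G}, with $s>0$ small. The fibration on the minimal resolution of $y^2=x^\eps G$ is Lefschetz. Its word is the product of $a$ copies of $\phi$ and $b$ copies of $\psi$, in any prescribed order.
\end{proposition}

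\begin{proof}
Put $H=pq^c$. It has $a$ simple roots and $b$ roots of multiplicity $c$.

\smallskip\noindent\emph{Near a root.}
Let $t_0$ be a root of multiplicity $d$. Set $\kappa=q(t_0)^{c-1}>0$ if $d=1$, and $\kappa=1$ if $d=c$. Define $\rho>0$ and local coordinates $(\tilde x,z)$ by
\[ \rho^{d(m-d)}=\kappa s,\qquad x=\rho^d\tilde x,\qquad H(t)=\rho^{dm}z^d. \]
Then $\tilde G=\rho^{-dm}G$ is monic in $\tilde x$ and converges to $M_d(\tilde x,z)$ on bounded sets as $s\to0$. Indeed, of the two terms $sx^c$ and $sxq^{c-1}$, the one of degree $d$ in $x$ contributes $\tilde x^d$ in the limit. The other contributes $O(\rho^{c-1})$ if $d=1$, and $O(\rho^{(c-1)(m-c)})$ if $d=c$.

Transverse intersections and simple tangencies survive a small perturbation. So does the ordinary point, because $\tilde G\in(\tilde x,z)^d$: the function $z^{-d}\tilde G(zu,z)$ is holomorphic and close to $z^{m-d}u^m-u^d+1$, so it has $d$ simple nonzero roots near the $d$-th roots of unity when $z$ is small. Two tangencies in one fiber may move apart, but their arcs are disjoint, so their order is immaterial. By Lemma~\ref{lem:model}, for fixed large $R$ and small $s$, the fibration over the disk $|z|\le R$ is Lefschetz. Its word, based at $z=R$, is $\phi$ if $d=1$ and $\psi$ if $d=c$. This holds for each of the $d$ choices of $z$.

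\smallskip\noindent\emph{Away from the roots.}
Substituting $x=H^{1/m}\xi$ gives
\[ G/H=\xi^m+1-A\xi^c-B\xi,\qquad |A|=s|H|^{(c-m)/m},\quad |B|=s|q|^{c-1}|H|^{(1-m)/m}. \]
Both $|A|$ and $|B|$ decay as $t\to\infty$, since $c<m$ and $k<m(a+b)$. So they are $O(s)$ outside fixed neighborhoods of the roots of $H$. Near a root of multiplicity $d$ they are
\[ O\bigl(s|H|^{(d-m)/m}\bigr)=O\bigl(|z|^{-d(m-d)/m}\bigr), \]
uniformly in $s$. Choosing first $R$ large and then $s$ small, we make $A$ and $B$ as small as we like outside the disks $|z|<R$. There the roots of $G$ are simple, nonzero, and close, relative to their size, to the vertices of the polygon $x^m=-H(t)$. In particular there are no further critical values, and transport along a path outside the disks turns the polygon through $1/m$ times the change in $\arg H$.

\smallskip\noindent\emph{The paths.}
Join the base point, where $H>0$, to the disks by disjoint paths in the prescribed order. Let each path spiral around its own disk before landing, so that the total change of $\arg H$ along it is zero. Then $H>0$ at its endpoint, and we choose the coordinate $z$ so that this endpoint is $z=R$. Transport along the path preserves the numbering of the polygon. Each disk therefore contributes exactly $\phi$ or $\psi$, with no conjugation.
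\end{proof}

\end{document}
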